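\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\kf}{\mathfrak k}
\newcommand{\lrc}{\lrcorner\,}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp stability of the Yang-Mills heat equation\\ for finite action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gross solved the variational equation along a finite action solution of the Yang-Mills heat equation in three dimensions, for data of Sobolev order $b\in[1/2,1)$. We show that it is well posed for $0\le b<3/2$, with unconditional uniqueness, and that the bound $3/2$ is sharp. After subtraction of a vertical solution one obtains a strong solution. We show that the latter has the expected continuity and finite action, under Dirichlet as well as Neumann conditions, except in the doubly critical case left open by Gross. In that case both properties can fail. Finally we prove nonlinear stability: for data of any size in the critical space $H_{1/2}$, the Yang-Mills heat equation has a global solution of finite action which depends real analytically on the data.
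\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a compact Lie group and $\kf$ its Lie algebra. A time dependent $\kf$ valued 1-form $A(t)$ over a region $M\subset\R^3$, with curvature $B=dA+A\wedge A$, solves the Yang-Mills heat equation if
\begin{equation}
A'(t)=-d_{A(t)}^*B(t),\qquad t>0. \label{ym}
\end{equation}
Linearization along a solution gives the variational equation
\begin{equation}
-v'(t)=d_A^*d_Av+[v\lrc B]. \label{ve}
\end{equation}
Neither equation is strictly parabolic. For any $\kf$ valued function $\alpha$ the \emph{vertical solution} $d_{A(t)}\alpha$ satisfies \eqref{ve}, and it never becomes smoother than $d\alpha$. So the best one can hope for is that a solution of \eqref{ve} becomes \emph{strong}, meaning $H_1$ valued for $t>0$, once a vertical solution is subtracted.

Equation \eqref{ym} was solved for $H_1$ data by R\aa de \cite{Ra} on closed manifolds and by Charalambous and Gross \cite{CG1} on manifolds with boundary. For subcritical data over $\R^3$ see also \cite{Oh,Ga}, and for a survey see \cite{Ch}. Gross \cite{G1} reached the critical space $H_{1/2}$. He measured the singularity at $t=0$ by the $a$-action $\int_0^1t^{-a}\|B(t)\|_2^2dt$, a gauge invariant substitute for the $H_a$ norm of $A(0)$. For $a=1/2$ he obtained finite action and continuity into $H_{1/2}$ when the data are small \cite[Theorem 2.11]{G1}.

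Our starting point is his paper \cite{G2}. Its main result, Theorem 2.10, solves \eqref{ve} for $v(0)\in H_b$ with $1/2\le b<1$ and produces strong solutions $v_\tau=v-d_A\alpha_\tau$. Several questions remained.
\begin{enumerate}
\item[(i)] The solutions $v_\tau$ were shown to be continuous at $t=0$, and to converge to $v$, only in $L^p$ for $2\le p<3$. Continuity in the Sobolev norm was expected \cite[Remark 2.12]{G2}.
\item[(ii)] Finite action of $v_\tau$ was proved neither for Dirichlet conditions nor in the doubly critical case $a=b=1/2$ \cite[Theorem 2.15]{G2}.
\item[(iii)] The uniqueness proof \cite[Section 8.2]{G2} applies to strong solutions of finite action, and uses an estimate deferred to a later paper.
\end{enumerate}
We settle these questions and extend the theorem to $0\le b<3/2$. This is the whole range: solutions are $L^2$ valued by definition, and the theorem is false for $b\ge3/2$. In the doubly critical case the answer to (i) and (ii) is negative, no matter which vertical solution is subtracted.

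We also prove the nonlinear statement of which \cite[Theorem 2.10]{G2} is the infinitesimal form. The solution of \eqref{ym} is a real analytic function of $A(0)\in H_{1/2}$, with no smallness condition and no gauge fixing. The closest result known to us is that of Oh and Tataru \cite{OT} in the critical space $\dot H^1(\R^4)$. They prove $C^1$ dependence and remark that $C^2$ dependence does not seem to hold. Our theorem shows that there is no such obstruction in three dimensions.

Both \cite{G2} and \cite{OT} treat \eqref{ve} by an infinitesimal version of the gauge fixing procedure of Zwanziger, Donaldson, Sadun and DeTurck. We use instead the identity
\[
(d_A^*v)'=2[A'\lrc v],
\]
whose counterpart for the gauge fixed equation is in \cite[Lemma 5.1]{G2}. It loses no derivatives and controls the part of $v$ that is not smoothed. For \eqref{ym} we follow R\aa de in regarding the curvature as an independent unknown, and we do the same with $A'$. The use of time weights in a critical contraction argument goes back to Fujita and Kato \cite{FK}. From the Yang-Mills literature we use the Bianchi identity of \cite{CG1}, the gauge invariant bounds quoted in Lemma \ref{quoted}, and the subcritical existence theorem quoted in Section \ref{secnl}.

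\section{Statement of results}

\subsection{Strong and almost strong solutions}

\begin{notation}{\rm
As in \cite{G2}, $M$ is $\R^3$ or the closure of a bounded convex open set with smooth boundary. Forms are $\kf$ valued, and $\kf$ carries an invariant inner product. For bounded $M$ we let $d$ be the maximal (Neumann case) or minimal (Dirichlet case) exterior derivative, and $d^*$ its adjoint. \emph{All results hold in all three cases.} Put
\[
L=d^*d+dd^*,\qquad \|u\|_{H_s}=\|(1+L)^{s/2}u\|_2,\quad s\in\R .
\]
The operators $d$ and $d^*$ map $H_s$ to $H_{s-1}$ and commute with functions of $L$. Let $W_s$ be the Sobolev space without boundary conditions. It is standard \cite{Sch,LM} that $H_s\subset W_s$ for $s\ge0$, that $H_s=W_s$ for $0\le s<1/2$, and that $H_1$ consists of the forms in $W_1$ with $u_{norm}=0$ (Neumann) or $u_{tan}=0$ (Dirichlet). For $0\le b\le 1$ the covariant norms $H_b^{\mathsf A}$ of \cite{G2} are equivalent to ours; see \cite[Section 7.3]{G2}.

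The interior product is defined by $\langle[u\lrc w],z\rangle=\langle w,[u\wedge z]\rangle$. For $A\in H_{1/2}\subset L^3$ the operators
\[
d_A=d+[A\wedge\cdot\,],\qquad d_A^*=d^*+[A\lrc\cdot\,]
\]
map $H_1$ to $L^2$ and $L^2$ to $H_{-1}$. A statement such as $d_Au\in L^2$ refers to this meaning of $d_Au$, and so includes the boundary condition.
}\end{notation}

\begin{definition}{\rm
A \emph{strong solution} of \eqref{ym} is a continuous function $A:(0,\infty)\to H_1$ which is continuously differentiable into $L^2$, has $B(t)\in H_1$, and satisfies \eqref{ym}. For $1/2\le a<1$ it has \emph{finite $a$-action} if $\int_0^1t^{-a}\|B(t)\|_2^2dt<\infty$. \emph{Finite action} refers to the weakest case, $a=1/2$.
}\end{definition}

We will see in Theorem \ref{thmA} that finite $a$-action forces $A(t)$ to have a limit $A_0=A(0)$ in $H_a$. So the $L^3$ continuity assumed in \cite{G2} is automatic.

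\begin{definition}{\rm
An \emph{almost strong solution} of \eqref{ve} is a differentiable function $v:(0,\infty)\to L^2$ such that, for each $t>0$, $d_{A(t)}v(t)\in H_1$ and \eqref{ve} holds. It is \emph{strong} if it is also continuous on $(0,\infty)$ into $H_1$. It has \emph{initial value} $v_0=v(0)$ if $v(t)\to v_0$ in $L^2$ as $t\downarrow0$. It has \emph{finite strong $c$-action} if
\[
\int_0^1t^{-c}\|v(t)\|_{H_1}^2dt<\infty .
\]
A 0-form $\alpha\in H_1$ is a \emph{corrector} for $v$ if $v-d_A\alpha$ is a strong solution.
}\end{definition}

\begin{theorem}\label{main}
Let $A$ be a strong solution of \eqref{ym} with finite $a$-action, $1/2\le a<1$. Let $0\le b<3/2$, $v_0\in H_b$ and $T<\infty$.
\begin{enumerate}
\item Equation \eqref{ve} has an almost strong solution $v$ with initial value $v_0$. It is continuous on $[0,\infty)$ into $H_b$, and
\[
\sup_{0\le t\le T}\|v(t)\|_{H_b}\le C_{A,b,T}\|v_0\|_{H_b}.
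\]
\item No other almost strong solution tends to $v_0$, even weakly in $L^2$, as $t\downarrow0$.
\item There are correctors $\alpha_\tau$, $\tau>0$, for $v$ which tend to zero in $H_{1+\min(b,1)}$ as $\tau\downarrow0$.
\item Let $c=\min(a,b)$ if $(a,b)\ne(1/2,1/2)$, and let $0\le c<1/2$ otherwise. For every corrector $\alpha$, the strong solution $v-d_A\alpha$ is continuous on $[0,\infty)$ into $H_c$ and has finite strong $c$-action. Moreover $v_\tau=v-d_A\alpha_\tau$ satisfies
\[
\sup_{0\le t\le T}\|v(t)-v_\tau(t)\|_{H_c}\to0\quad\text{as }\tau\downarrow0 .
\]
\end{enumerate}
\end{theorem}

Parts 1 and 2 are proved in Section \ref{secve}, and the rest in Section \ref{secproofs}. The first assertion of Part 4 applies in particular to the correctors constructed in \cite{G2}. Our constants depend on $A$; we do not claim that they depend only on its action.

\subsection{Solutions of finite action and the borderline cases}

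\begin{theorem}\label{crit}
Let $A$ be a strong solution of \eqref{ym} with finite action, and let $0<c<1$. For a strong solution $y$ of \eqref{ve} with initial value $y_0\in L^2$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $y_0\in H_c$.
\item[\rm(b)] $y$ is continuous on $[0,\infty)$ into $H_c$.
\item[\rm(c)] $y$ has finite strong $c$-action.
\end{enumerate}
Let $c\le b\le1$. These conditions hold for $y=v-d_A\alpha$, for every $v_0\in H_b$ and every corrector $\alpha$, if and only if $[A_0,\alpha]\in H_c$ for all $\alpha\in H_{1+b}$.
\end{theorem}

\begin{theorem}\label{sharp}
If $\kf$ is not commutative, there is a strong solution $A$ of finite action, with $\|A_0\|_{H_{1/2}}$ as small as we please, for which the following hold.
\begin{enumerate}
\item There is $v_0\in H_{1/2}$ such that, for every corrector $\alpha$, the strong solution $v-d_A\alpha$ has initial value outside $L^3$ and infinite strong $(1/2)$-action.
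\item For each $b\ge3/2$ there is $v_0\in H_b$ with $\sup_{0\le t\le1/2}\|v(t)\|_{H_b}=\infty$.
\end{enumerate}
\end{theorem}

These two theorems are proved in Sections \ref{secact} and \ref{secsharp}.

\subsection{Dependence on the initial connection}

\begin{definition}{\rm
A \emph{regular solution} of \eqref{ym} over $[0,T]$ is a continuous function $A:[0,T]\to H_{1/2}$ such that
\[
A'\in C((0,T];L^2)\cap L^2_{loc}((0,T];H_1),
\]
and such that $B(t)\in H_1$ and \eqref{ym} holds for $0<t\le T$. A solution over $[0,\infty)$ is regular if it is regular over each $[0,T]$.
}\end{definition}

Regular solutions are almost strong in the sense of \cite{G1}. No growth condition at $t=0$ is imposed.

\begin{theorem}\label{nl}
Every $A_0\in H_{1/2}$ is the initial value of exactly one regular solution $A$ over $[0,\infty)$. It has finite action, and for each $T<\infty$ the map
\begin{equation}
H_{1/2}\ni A_0\mapsto A\in C([0,T];H_{1/2}) \label{flow}
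\end{equation}
is real analytic. A strong solution has finite action if and only if it converges in $H_{1/2}$ as $t\downarrow0$. It is then regular, and the derivative of \eqref{flow} at $A_0$ is the map $v_0\mapsto v$ of Theorem \ref{main}.
\end{theorem}

The proof occupies Sections \ref{secnl} and \ref{secproofs}.

\section{Initial behavior of $A$}

For a function on $(0,T)$ we write
\[
|f|_{\gamma,\sigma}^2=\int_0^Tt^\gamma\|f(t)\|_{H_\sigma}^2dt .
\]
The symbol $u\cdot z$ stands for any pointwise bilinear product of forms with constant coefficients.

\subsection{Products and time integrals}

We will use the Agmon and Sobolev inequalities
\begin{equation}
\|u\|_\infty+\|\nabla u\|_3\le C\|u\|_{H_1}^{1/2}\|u\|_{H_2}^{1/2},\qquad
\|u\|_\infty+\|\nabla u\|_3\le C_s\|u\|_{H_s}\quad(s>3/2). \label{agmon}
\end{equation}

\begin{lemma}\label{prod} $($Products$)$
If $-1/2<r,s<3/2$ and $0<r+s<2$, then $\|u\cdot z\|_{H_{r+s-3/2}}\le C\|u\|_{H_r}\|z\|_{H_s}$.
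\end{lemma}
\begin{proof}
By duality we must bound a trilinear integral on $H_{s_1}\times H_{s_2}\times H_{s_3}$, where $\sum s_i=3/2$ and $-1/2<s_i<3/2$. If all $s_i\ge0$, use the inequalities of H\"older and Sobolev. Otherwise exactly one index, say $s_3$, is negative. Extend the other two factors to $\R^3$. By the Sobolev product theorem \cite[Section 4.4]{RS} their product lies in $W_{s_1+s_2-3/2}=W_{-s_3}$. This space is $H_{-s_3}$, because $0<-s_3<1/2$.
\end{proof}

For $\lambda\ge1$ let $\Pi=\Pi_\lambda$ be the spectral projection of $L$ for $(\lambda,\infty)$.

\begin{lemma}\label{ell} $($Ellipticity$)$
Let $\cK\subset H_{1/2}$ be compact and $0\le s<3/2$. The norm of $u\mapsto\Pi(A\cdot u)$ from $H_s$ to $H_{s-1}$ tends to zero as $\lambda\to\infty$, uniformly for $A\in\cK$. If $A\in\cK$ and $u,d_Au,d_A^*u\in L^2$, then $u\in H_1$ and
\[
\|u\|_{H_1}\le C_\cK\big(\|d_Au\|_2+\|d_A^*u\|_2+\|u\|_2\big).
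\]
\end{lemma}
\begin{proof}
If $A\in H_1$ and $\theta>0$ is small, multiplication by $A$ maps $H_s$ to $H_{s-1+\theta}$. So the norm in question is $O(\lambda^{-\theta/2})$. By Lemma \ref{prod} this norm is a Lipschitz function of $A\in H_{1/2}$, uniformly in $\lambda$. Density and compactness give the first assertion. Next,
\[
u+L^{-1}\Pi\big(d^*[A\wedge u]+d[A\lrc u]\big)=(1-\Pi)u+L^{-1}\Pi\big(d^*d_Au+dd_A^*u\big).
\]
The right side lies in $H_1$, with the required bound. For large $\lambda$ the operator on the left is within $1/2$ of the identity on both $L^2$ and $H_1$. Invert it.
\end{proof}

The next lemma is a case of the $J$-method of real interpolation \cite{BL}. It holds in the scale of any nonnegative self-adjoint operator.

\begin{lemma}\label{J} $($Time integrals$)$
Let $\sigma_0<\sigma<\sigma_1$ and suppose that
\[
m:=|f|_{1+\sigma_0-\sigma,\,\sigma_0}+|f|_{1+\sigma_1-\sigma,\,\sigma_1}<\infty .
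\]
Then the improper integral $\int_0^tf$ is continuous on $[0,T]$ into $H_\sigma$, with norm at most $Cm$. The constant is independent of $T$.
\end{lemma}
\begin{proof}
Represent $1+L$ as multiplication by $\ell$, and put $w(t)=\sum_{j=0}^1t^{1+\sigma_j-\sigma}\ell^{\sigma_j}$. Then $\int_0^\infty w^{-1}dt=C\ell^{-\sigma}$. Hence $\ell^\sigma|\int_If\,dt|^2\le C\int_Iw|f|^2dt$ for every interval $I$. Integrate over the spectral variable. Small intervals give convergence at zero and continuity.
\end{proof}

\subsection{Bounds on $A$ and $A'$}

From now on $E=A'$. The following bounds are from \cite[Section 7.2 and Proposition 7.19]{G1}, as collected in \cite[Lemma 3.9]{G2}. See also \cite{CG3}.

\begin{lemma}\label{quoted}
Let $A$ be a strong solution with finite $a$-action. Then
\[
\int_0^T\Big(t^{1-a}\|E\|_2^2+t^{2-a}\|E\|_6^2+t^{2-a}\|B'\|_2^2+t^{3-a}\|B'\|_6^2\Big)dt
\]
is bounded by a nondecreasing function of $T$ and $\int_0^Tt^{-a}\|B\|_2^2dt$. Moreover $\|B(t)\|_2$ is nonincreasing, $t\|E(t)\|_3\to0$ as $t\downarrow0$, and $\|E(t)\|_\infty$ and $\|B(t)\|_\infty$ are locally bounded on $(0,\infty)$.
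\end{lemma}

We use the Bianchi identity in the form
\begin{equation}
d_Ad_Au=[B\wedge u]\ \text{ in }H_{-1},\qquad A,u\in H_1. \label{bianchi}
\end{equation}
It follows from \cite[Proposition 3.5]{CG1} on approximating $A$ by elements of $H_2\subset L^\infty$.

\begin{theorem}\label{thmA}
A strong solution with finite $a$-action extends to a continuous function on $[0,\infty)$ into $H_a$. Furthermore, for each $T<\infty$,
\begin{equation}
|E|_{\sigma+1/2,\,\sigma}<\infty\quad(-1\le\sigma\le1),\qquad \lim_{t\downarrow0}t^{1/4}\|A(t)\|_{H_1}=0. \label{Ab}
\end{equation}
\end{theorem}
\begin{proof}
Differentiating the curvature in $H_{-1}$ gives $d_AE=B'$. For a 0-form $f\in H_1$, \eqref{bianchi} gives $(E,d_Af)=-(B,[B,f])=0$, so $d_A^*E=0$. Therefore
\[
\|E\|_{H_1}\le\|E\|_2+\|B'\|_2+C\|A\|_6\|E\|_3 .
\]
By the Schwarz inequality, $\|A(t)\|_6\le\|A(T)\|_6+\int_t^T\|E\|_6\le Ct^{-1/4}$. Hence
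\[
t^{2-a}\|A\|_6^2\|E\|_3^2\le Ct^{3/2-a}\|E\|_2\|E\|_6,
\]
which is integrable. Thus $|E|_{1-a,0}+|E|_{2-a,1}<\infty$, and Lemma \ref{J} gives continuity into $H_a$.

Taking $a=1/2$ we get the case $\sigma=1$ of \eqref{Ab}. The case $\sigma=-1$ follows from $\|E\|_{H_{-1}}\le C(1+\|A\|_3)\|B\|_2$, and the other cases by interpolation. Finally, for $t<r$,
\[
t^{1/4}\|A(t)\|_{H_1}\le t^{1/4}\|A(r)\|_{H_1}+\Big(2\int_0^rs^{3/2}\|E\|_{H_1}^2ds\Big)^{1/2}.
\]
Let $t\downarrow0$ and then $r\downarrow0$.
\end{proof}

\section{Solutions for the variational equation}\label{secve}

In this section and the next, $A$ is a strong solution with finite action.

\subsection{Positive time}

Let $V=\{u\in L^2:d_{A(t)}u\in L^2\}$, a space of 1-forms with the graph norm. Since $A(t)-A(s)\in L^\infty$, this space does not depend on $t>0$, and the norms are locally uniformly equivalent. Define a symmetric operator $J(t):V\to V'$ by
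\[
\langle J(t)u,z\rangle=(d_Au,d_Az)+([u\lrc B],z).
\]
Let $0<s<T$. Since $B$ is bounded on $[s,T]\times M$, Lions' theorem \cite[Chapter 3]{LM} and its energy inequality give the following. For $u\in L^2$ and $f\in L^2(s,T;V')+L^1(s,T;L^2)$, the problem
\[
v'+Jv=f,\qquad v(s)=u
\]
has exactly one solution in $L^2(s,T;V)$. The solution is continuous into $L^2$ and is bounded in both senses by the data. The product rule holds for the inner product of two such solutions. When $f=0$ we call $v$ a \emph{weak solution}. A weak solution on $(0,\infty)$ is one on every $[s,T]$.

\begin{lemma}\label{pos} $($Weak solutions$)$
Weak solutions on $(0,\infty)$ are the same as almost strong solutions. They include $d_A\alpha$ for every 0-form $\alpha\in H_1$. Every weak solution satisfies
\begin{equation}
d_{A(t)}^*v(t)=d_{A(s)}^*v(s)+2\int_s^t[E\lrc v]\,dr . \label{div}
\end{equation}
A weak solution on $(0,\infty)$ is strong if and only if $d_{A(t)}^*v(t)\in L^2$ for one, equivalently for all, $t>0$.
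\end{lemma}
\begin{proof}
\emph{Step 1.} An almost strong solution satisfies
\[
\frac d{dt}\|v\|_2^2\le-2\|d_Av\|_2^2+C\|v\|_2^2
\]
at every point of $[s,T]$. So $e^{-Ct}\|v\|_2^2$ is monotone, its derivative is integrable, and $v\in L^2(s,T;V)$. For $z\in V$ the function $(v,z)$ has the integrable derivative $-\langle Jv,z\rangle$ at every point, and is therefore absolutely continuous. Thus $v$ is a weak solution.

\emph{Step 2.} Let $z=d_A\alpha$, as in \cite[Lemma 2.9]{G2}. Then $z'=[E,\alpha]$ and $d_Az=[B,\alpha]$. If $\alpha\in H_2$, then $[B,\alpha]\in H_1$ and
\[
d_A[B,\alpha]=[B\wedge z],\qquad d_A^*[B,\alpha]=-[E,\alpha]-[z\lrc B].
\]
Since $E(t)$ and $B(t)$ are bounded, Lemma \ref{ell} extends these statements to $\alpha\in H_1$. So $z$ is an almost strong solution. For a weak solution $v$, the symmetry of $J$ now gives
\[
\frac d{dt}(v,z)=-2\langle Jz,v\rangle=2(v,[E,\alpha]),
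\]
which is \eqref{div}. The integral in \eqref{div} is continuous into $L^2$ for positive times.

\emph{Step 3.} Let $y$ be a weak solution with $d_A^*y\in L^2$ at one time. By \eqref{div}, $d_A^*y$ is continuous into $L^2$. So $y\in L^2(s,T;H_1)$ by Lemma \ref{ell}. Denote difference quotients in $t$ by a subscript $h$. For $z\in V$,
\[
|\langle J_hy,z\rangle|\le C\|y\|_V\|z\|_V+C\|B_h\|_3\|y\|_6\|z\|_2 .
\]
Since $B'\in L^2(s,T;L^3)$, both $J_hy$ and its limit $J'y$ are bounded in $L^2(V')+L^1(L^2)$. For $\chi\in C_c^\infty(s,T)$ we have
\[
(\chi y_h)'+J(t+h)\chi y_h=\chi'y_h-\chi J_hy ,
\]
and $y_h$ is bounded in $L^2(V')$. So $\chi y_h$ is bounded in $L^2(V)$. Therefore $\chi y'$ lies in $L^2(V)$ and solves the limiting equation, whence it is continuous into $L^2$.

It follows that $y$ is continuous into $V$, and then into $H_1$ by Lemma \ref{ell}. The equation now holds for every $t$, and
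\[
d_A^*(d_Ay)=-y'-[y\lrc B]\in L^2,\qquad d_A(d_Ay)=[B\wedge y]\in L^2 .
\]
So $d_Ay\in H_1$, and $y$ is a strong solution.

\emph{Step 4.} Given any weak solution $v$ on $(0,\infty)$, solve $(1+d_A^*d_A)\alpha=d_A^*v$ at time $1$, with $\alpha\in H_1$. Step 3 applies to $v-d_A\alpha$. By Step 2, $v$ is almost strong.
\end{proof}

\subsection{The integral equation}

\begin{remark}{\rm (Strategy)
The semigroup $e^{-td^*d}$ smooths everything except exact forms of high frequency. We recover that component of $v$ from \eqref{div}, and the rest from Duhamel's formula. The resulting equation is a contraction in the supremum norm alone.
}\end{remark}

If $z\in H_2$ is a 1-form, then $[A\wedge z]\in H_1$, because the wedge product preserves both boundary conditions. Hence $J(t)z=d^*dz+N(t)z$, where
\[
N(t)z=d^*[A\wedge z]+[A\lrc d_Az]+[z\lrc B].
\]
Pointwise we have
\begin{equation}
|Nz|\le C\big(|A|\,|\nabla z|+q\,|z|\big),\qquad q=|\nabla A|+|A|^2 . \label{Npt}
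\end{equation}
On bounded time intervals $\|A\|_3$ is bounded, so $\|A\|_6+\|q\|_2\le C\|A\|_{H_1}$. The operator $N(t):H_2\to L^2$ is symmetric, so it extends to a map $L^2\to H_{-2}$. Every weak solution satisfies
\begin{equation}
v'=-d^*dv-Nv\quad\text{in }H_{-2}. \label{flat}
\end{equation}

\begin{lemma}\label{Nlem}
For $0\le b<3/2$, $0<\sigma\le1$ and $0<t\le T$,
\[
\|e^{-\sigma L}N(t)\|_{H_b\to H_b}\le C\sigma^{-3/4}\|A(t)\|_{H_1}.
\]
\end{lemma}
\begin{proof}
Let $1\le b<3/2$ and $1/p=1-b/3$. By \eqref{Npt} and the inequalities of H\"older and Sobolev, $\|Nz\|_p\le C\|A\|_{H_1}\|z\|_{H_b}$. Since $L^p\subset H_{b-3/2}$, the bound follows. For $b=0$ the adjoint operator is $Ne^{-\sigma L}$, which has the required norm by \eqref{Npt} and \eqref{agmon}. Interpolate for $0<b<1$.
\end{proof}

Define $R$ on 0-forms, and $Q,P,U$ on 1-forms, by
\[
R=dL^{-1}\Pi,\qquad Q=Rd^*,\qquad P=1-Q,\qquad U(\sigma)=e^{-\sigma d^*d}P .
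\]
Then $Q$ is an orthogonal projection commuting with $L$, and
\[
QR=R,\qquad d^*R=\Pi,\qquad \|R\|_{H_{b-1}\to H_b}\le\sqrt2 .
\]
On the range of $P$ we have $dd^*\le\lambda$. So $U(\sigma)$ is $e^{-\sigma L}$ times an operator of norm at most $e^{\lambda\sigma}$ on each $H_b$.

By \eqref{flat} and \eqref{div}, a weak solution with $v(s)=u$ satisfies
\begin{align}
Pv(t)&=U(t-s)u-\int_s^tU(t-r)N(r)v(r)\,dr, \label{Peq}\\
Qv(t)+R[A(t)\lrc v(t)]&=Rd_{A(s)}^*u+2R\int_s^t[E\lrc v]\,dr . \label{Qeq}
\end{align}
This pair is equivalent to the single equation
\begin{equation}
v(t)=U(t-s)u+Rd_{A(s)}^*u+(\Gamma_sv)(t), \label{int}
\end{equation}
where
\[
(\Gamma_sv)(t)=-\int_s^tU(t-r)N(r)v(r)\,dr-R[A(t)\lrc v(t)]+2R\int_s^t[E\lrc v]\,dr .
\]

\begin{lemma}\label{contr} $($Contraction$)$
Fix $T$ and finitely many $b\in[0,3/2)$. There is a $\lambda$ such that the following holds for all small $\ep$ and all $s\in[0,T]$. Each of the three terms of $\Gamma_s$ has norm at most $1/8$ in the supremum norm on bounded continuous functions $(s,s+\ep]\to H_b$, and each preserves $C([s,s+\ep];H_b)$.
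\end{lemma}
\begin{proof}
The set $A([0,T+1])$ is compact in $H_{1/2}$. Choose $\lambda$ by Lemma \ref{ell} to control the second term.

By Lemma \ref{Nlem} the first term has norm at most
\[
Ce^\lambda\sup_{s<r\le s+\ep}(r-s)^{1/4}\|A(r)\|_{H_1}\cdot\int_0^1(1-\sigma)^{-3/4}\sigma^{-1/4}d\sigma .
\]
By \eqref{Ab} this tends to zero with $\ep$, uniformly in $s$. The same bound gives continuity at $t=s$. Continuity at $t>s$ follows by dominated convergence after the substitution $r=s+\sigma(t-s)$.

For the third term take $0<\theta<\min(1/2,3/2-b)$. By Lemma \ref{prod},
\[
\|[E\lrc v]\|_{H_{b-1\pm\theta}}\le C\|E\|_{H_{1/2\pm\theta}}\|v\|_{H_b}.
\]
Apply Lemma \ref{J} with $\sigma=b-1$ and time origin $s$. Since $r-s\le r$, the term is continuous and has norm at most
\[
C\sum_\pm\Big(\int_s^{s+\ep}r^{1\pm\theta}\|E(r)\|_{H_{1/2\pm\theta}}^2dr\Big)^{1/2}.
\]
By \eqref{Ab} this also tends to zero with $\ep$, uniformly in $s$.
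\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}, Parts 1 and 2]
Apply Lemma \ref{contr} to the indices $0$ and $b$. For $u\in H_b$, equation \eqref{int} has a unique solution in $C([s,s+\ep];H_b)$. Since $\|U(\sigma)u+Qu\|_{H_b}\le\|u\|_{H_b}$, it satisfies
\begin{equation}
\sup_t\|v(t)\|_{H_b}\le\tfrac85\cdot\tfrac98\|u\|_{H_b}\le2\|u\|_{H_b}. \label{two}
\end{equation}
Also $v(s)=u$, because $1+R[A(s)\lrc\cdot\,]$ is injective. If $s>0$, uniqueness for the index $0$ identifies this solution with the weak solution starting at $u$.

Now let $v$ be the solution for $s=0$ and $u=v_0$. From \eqref{Peq} and \eqref{Qeq} we see that $v$ also solves \eqref{int} on $[s,\ep]$ with $u=v(s)$, for each $s\in(0,\ep)$. So it is a weak solution on $(0,\ep]$. It continues to $(0,\infty)$ by Lions' theorem, and is almost strong by Lemma \ref{pos}. Applying the first paragraph at $s=\ep,2\ep,\dots$ gives continuity into $H_b$ and the bound on $[0,T]$.

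Suppose next that an almost strong solution $v$ tends weakly to zero as $t\downarrow0$. Then it is bounded in $L^2$ on $(0,\ep]$. Let $s\downarrow0$ in \eqref{int}, with $u=v(s)$. The first two terms on the right tend weakly to zero, so $v=\Gamma_0v$. Hence $v=0$ on $(0,\ep]$, and then for all $t$.
\end{proof}

Letting $s\downarrow0$, we see that \eqref{div} also holds with $s=0$ for these solutions.

\section{Vertical corrections and finite action}\label{secact}

\subsection{The correctors}

\begin{lemma}\label{corr}
Let $0\le b\le1$. For $v_0\in H_b$ the correctors of $v$ form a coset of $H_2$ in $H_{1+b}$. This coset contains elements $\alpha_\tau$ which tend to zero in $H_{1+b}$ as $\tau\downarrow0$. Conversely, every $\alpha\in H_{1+b}$ is a corrector for some $v_0\in H_b$.
\end{lemma}
\begin{proof}
For $t>0$ let $S_t=d_{A(t)}^*d_{A(t)}$ on 0-forms. By \eqref{agmon},
\[
\|(S_t-L)f\|_2\le C\|f\|_{H_1}^{1/2}\|f\|_{H_2}^{1/2},\qquad f\in H_2 .
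\]
So $S_t$ is self-adjoint on $H_2$, and its Sobolev scale is $H_\sigma$ for $|\sigma|\le2$. By Lemma \ref{pos}, $\alpha$ is a corrector if and only if
\begin{equation}
S_t\alpha-d_{A(t)}^*v(t)\in L^2 \label{cc}
\end{equation}
for one, equivalently all, $t>0$. Since $d_{A(1)}^*v(1)\in H_{b-1}$, the functions
\[
\alpha_\tau=(\tau^{-1}+S_1)^{-1}d_{A(1)}^*v(1)
\]
are correctors, and they tend to zero in $H_{1+b}$ by the spectral theorem. By \eqref{cc} the set of all correctors is $\alpha_1+H_2$.

For the converse take $\lambda$ and $\ep$ as in Lemma \ref{contr}. For $v_0\in QH_b$, \eqref{Qeq} reads
\[
Rd_{A(\ep)}^*v(\ep)=v_0+R[A_0\lrc v_0]+2R\int_0^\ep[E\lrc v]\,dr .
\]
By \eqref{two}, this operator on $QH_b$ is within $3/8$ of the identity, so it is onto. Choose $v_0$ with $Rd_{A(\ep)}^*v(\ep)=RS_\ep\alpha$. Applying $d^*$ gives $\Pi(S_\ep\alpha-d_{A(\ep)}^*v(\ep))=0$, which implies \eqref{cc}.
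\end{proof}

\subsection{Finite action of strong solutions}

\begin{proof}[Proof of Theorem \ref{crit}]
Conditions (a) and (b) are equivalent by Parts 1 and 2 of Theorem \ref{main}. Fix $\lambda$ as in Lemma \ref{contr} for the indices $0$, $c$ and $1$, and let $\ep$ be small. The spectral theorem gives
\begin{equation}
C_\ep^{-1}\|u\|_{H_c}^2\le\int_0^\ep t^{-c}\|e^{-tL}u\|_{H_1}^2dt\le C\|u\|_{H_c}^2 . \label{free}
\end{equation}
For $0\le s<\ep$ put
\[
\|f\|_{(s)}^2=\int_s^\ep(t-s)^{-c}\|f(t)\|_{H_1}^2dt,\qquad
\mu=\sup_{0<t\le\ep}\big(t^{1/4}\|A(t)\|_{H_1}+t\|E(t)\|_3\big).
\]
Then $\mu\to0$ as $\ep\downarrow0$. Constants denoted $C$ are independent of $s$ and $\ep$.

By Lemma \ref{Nlem}, the $H_1$ norm of the integral in \eqref{Peq}, with $v=y$, is at most
\[
C\mu\int_0^1(1-\sigma)^{-3/4}\sigma^{-1/4}\|y(s+\sigma(t-s))\|_{H_1}d\sigma .
\]
The dilated function has $(s)$-norm at most $\sigma^{(c-1)/2}\|y\|_{(s)}$. So Minkowski's inequality gives
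\begin{equation}
\|Py-U(\cdot-s)y(s)\|_{(s)}\le C\mu\|y\|_{(s)} . \label{duh}
\end{equation}

\emph{(b) implies (c).} This argument is valid for $c=0$ as well. Let $s>0$, so that $\|y\|_{(s)}<\infty$, and put $\phi=d_A^*y$. By \eqref{div},
\[
\|\phi(t)\|_2\le\|\phi(\ep)\|_2+C\mu\int_t^\ep(r-s)^{-1}\|y(r)\|_{H_1}dr .
\]
We apply Hardy's inequality,
\[
\int_0^\infty t^{-c}\Big(\int_t^\infty g\Big)^2dt\le\frac4{(1-c)^2}\int_0^\infty t^{2-c}g^2dt ,
\]
with time origin $s$. Since $Qy=R\phi-R[A\lrc y]$, we obtain
\[
\|Qy\|_{(s)}\le C\|\phi(\ep)\|_2+(C\mu+1/8)\|y\|_{(s)} .
\]
Combine this with \eqref{duh} and \eqref{free}. For small $\ep$ the terms in $\|y\|_{(s)}$ can be absorbed, leaving
\[
\|y\|_{(s)}\le C\big(\|y(s)\|_{H_c}+\|\phi(\ep)\|_2\big).
\]
Let $s\downarrow0$ and use Fatou's lemma.

\emph{(c) implies (a).} By \eqref{duh} with $s=0$ we have $\|U(\cdot)y_0\|_{(0)}<\infty$. Since $\|e^{-tL}Py_0\|_{H_1}\le\|U(t)y_0\|_{H_1}$, \eqref{free} gives $Py_0\in H_c$. By Lemma \ref{prod} and \eqref{Ab},
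\[
\int_0^\ep\|[E\lrc y]\|_{H_{c-1}}dt\le C|E|_{c,\,c-1/2}\|y\|_{(0)}<\infty .
\]
So $d_{A_0}^*y_0\in H_{c-1}$ by \eqref{div}. Therefore
\[
y_0+R[A_0\lrc y_0]=Py_0+Rd_{A_0}^*y_0\in H_c .
\]
The operator on the left is invertible on both $L^2$ and $H_c$. Hence $y_0\in H_c$.

Finally, let $v_0\in H_b$ and $\alpha\in H_{1+b}$. The initial value $v_0-d\alpha-[A_0,\alpha]$ lies in $H_c$ exactly when $[A_0,\alpha]$ does. So the last assertion follows from Lemma \ref{corr}.
\end{proof}

\section{The borderline cases}\label{secsharp}

Both counterexamples come from the familiar unbounded functions in $H_{3/2}$.

\subsection{The solution $A$}

We may assume that $0$ is an interior point of $M$. Choose $X,Y\in\kf$ with $[X,Y]\ne0$. Let $\omega$ be a smooth real divergence free 1-form supported in $\{1<|x|<2\}$, with first component not identically zero. Let $\chi\in C_c^\infty(\R^3)$ be nonnegative and equal to one on $\{|x|\le2\}$. Put
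\[
\eta=\sum_{k\ge k_0}k^{-2/3}2^k\omega(2^kx),\qquad f=\sum_{k\ge k_0}k^{-2/3}\chi(2^kx),
\]
where the coefficients of $\omega$ are evaluated at $2^kx$, and $k_0\ge1$ is so large that all supports lie in the interior of $M$.

The forms $2^k\omega(2^kx)$ have $H_\sigma$ norm $O(2^{k(\sigma-1/2)})$ for $\sigma=0,1$. The functions $\chi(2^kx)$ have $H_\sigma$ norm $O(2^{k(\sigma-3/2)})$ for $\sigma=0,2$. Write each series as the integral of a function that is constant on the intervals $(4^{-k-1},4^{-k}]$. Since $\sum k^{-4/3}<\infty$, Lemma \ref{J} shows that
\[
\eta\in H_{1/2},\qquad f\in H_{3/2},\qquad f\,dx^1\in H_{3/2}.
\]
The terms of $\eta$ have disjoint supports. On the $k$th support, $f\ge\sum_{j=k_0}^kj^{-2/3}\ge k^{1/3}$ for large $k$. So this support contributes at least a constant times $1/k$ to $\int|f\eta_1|^3$. Thus
\begin{equation}
f\eta_1\notin L^3 . \label{bad}
\end{equation}

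Define $A(t)=(e^{-tL}\eta)X$. All commutators in \eqref{ym} vanish and $d^*A=0$. So $A$ is a strong solution, and it has finite action because $\eta\in H_{1/2}$. Scaling $X$ makes $A_0$ as small as we please.

\subsection{The doubly critical case}

\begin{proof}[Proof of Theorem \ref{sharp}, Part 1]
By Lemma \ref{corr}, $fY$ is a corrector for some $v_0\in H_{1/2}$. Every corrector for this $v_0$ has the form $\alpha=fY+h$ with $h\in H_2\subset L^\infty$. The initial value of $v-d_A\alpha$ is
\[
v_0-d\alpha-[A_0,h]-f\eta\,[X,Y].
\]
The first three terms are in $L^3$. The last is not, by \eqref{bad}. So the initial value is not in $L^3$, hence not in $H_{1/2}$. By Theorem \ref{crit} the strong $(1/2)$-action is infinite.
\end{proof}

\subsection{The index $3/2$}

\begin{proof}[Proof of Theorem \ref{sharp}, Part 2]
Let $T=1/2$ and $v_0=fY\,dx^1$. Suppose that $v$ is bounded in $H_{3/2}$ on $[0,T]$. We will deduce that $[A_0\lrc v_0]=-f\eta_1[X,Y]$ lies in $L^3$, contrary to \eqref{bad}.

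Write $\ell=\log(1/t)$. From the series for $\eta$,
\[
\|A(t)\|_{H_1}\le C\sum_kk^{-2/3}\min\big(2^{k/2},t^{-1/2}2^{-k/2}\big)\le Ct^{-1/4}\ell^{-2/3}.
\]
The function $q$ of \eqref{Npt} satisfies $\|q\|_3\le C(\|A\|_{H_{3/2}}+\|A\|_6^2)\le Ct^{-1/2}$. We also have
\[
\|e^{-tL}u\|_\infty\le C\ell^{1/2}\|u\|_{H_{3/2}},\qquad\|u-e^{-tL}u\|_6\le Ct^{1/4}\|u\|_{H_{3/2}} .
\]
For the first bound apply \eqref{agmon} to the dyadic spectral pieces of $u$ and sum by the Schwarz inequality. The second follows from the spectral theorem and $H_1\subset L^6$. Hence
\[
\|Nv\|_2\le C\big(\|A\|_6\|\nabla v\|_3+\|q\|_2\|e^{-tL}v\|_\infty+\|q\|_3\|v-e^{-tL}v\|_6\big)\le Ct^{-1/4}.
\]
Duhamel's formula for \eqref{flat} now gives
\[
\|v(t)-v_0\|_2\le\|(e^{-td^*d}-1)v_0\|_2+Ct^{3/4}\le Ct^{3/4}.
\]
Interpolating with the bound in $H_{3/2}$, we get $\|v(t)-v_0\|_{H_1}\le Ct^{1/4}$.

Put $g=[E\lrc(v-v_0)]$. By \eqref{agmon},
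\[
\|g\|_2\le Ct^{1/4}\|E\|_{H_{1/2}},\qquad\|g\|_{W_1}\le Ct^{1/4}\|E\|_{H_1}^{1/2}\|E\|_{H_2}^{1/2}.
\]
Here $E=-Le^{-tL}A_0$, so $|E|_{\sigma+1/2,\sigma}<\infty$ for every $\sigma\ge0$. Therefore
\[
\int_0^T\big(t^{1/2}\|g\|_2^2+t^{3/2}\|g\|_{W_1}^2\big)dt<\infty .
\]
Apply Lemma \ref{J} to the Neumann Laplacian on functions, whose form domain is $W_1$. It gives $\int_0^Tg\,dt\in W_{1/2}\subset L^3$. Finally, \eqref{div} with $s=0$ can be rearranged as
\[
[A_0\lrc v_0]=d^*v_0-d^*v(T)+[A(T)\lrc(2v_0-v(T))]+2\int_0^Tg\,dt .
\]
Every term on the right lies in $L^3$. This contradiction settles $b=3/2$.

If the assertion failed for some $b>3/2$, the closed graph theorem would bound the maps $v_0\mapsto v(t)$ on $H_b$, uniformly for $t\le T$. Interpolation with $b=0$ would bound them on $H_{3/2}$, which we have just excluded.
\end{proof}

\section{Short time solutions for the nonlinear equation}\label{secnl}

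\begin{theorem}\label{loc}
Each $\bar A\in H_{1/2}$ has an open neighborhood $\cU$, and there is a $T>0$, with the following properties. Every $A_0\in\cU$ is the initial value of a regular solution over $[0,T]$, and any regular solution with this initial value agrees with it on their common interval. The solution is a real analytic function of $A_0$ into $C([0,T];H_{1/2})$. Its derivative $E$ and its curvature $B$ are bounded real analytic functions of $A_0$ in the norms
\[
\|E\|_\cE=|E|_{1/2,0}+|E|_{3/2,1},\qquad
\|B\|_\cB=|B|_{-1/2,0}+|B|_{1/2,1}+\sup_{0<t\le T}t^{1/4}\|B(t)\|_2 .
\]
\end{theorem}

We first establish two lemmas. Let $L_A=d_A^*d_A+d_Ad_A^*:H_1\to H_{-1}$. This is a continuous quadratic polynomial in $A\in H_{1/2}$.

\subsection{Identities and linear estimates}

\begin{lemma}\label{ids}
Let $A$ be a regular solution over $[0,T]$, and let $\delta>0$. On $[\delta,T]$ the curvature is bounded in $H_1$ and continuous into $L^2$. Moreover $d_AB=0$, $d_A^*E=0$, and
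\begin{equation}
B'+L_AB=0,\qquad E'+L_AE+[E\lrc B]=0\qquad\text{in }L^2(\delta,T;H_{-1}). \label{sys}
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{prod}, curvature is a continuous polynomial map from $H_{1/2}$ to $H_{-1/2}$. Fix $t$ and approximate $A(t)$ in $H_{1/2}$ by smooth forms $A_n$ with curvatures $B_n$. For test forms $z$ and $\alpha$ supported in the interior of $M$,
\[
(B_n,d_{A_n}^*z)=0,\qquad(d_{A_n}^*B,d_{A_n}\alpha)=(B,[B_n,\alpha]).
\]
In the limit, $d_AB=0$ and $d_A^*E=0$ in the interior. Since $B\in H_1$, and $E\in H_1$ for almost all $t$, these are identities in $L^2$ for almost all $t$. The first holds for each $t$, and the second extends to each $t$ by continuity.

By Lemma \ref{ell} and interpolation, $\|B\|_{H_1}\le C(\|E\|_2+\|B\|_{H_{-1/2}})$, which is bounded on $[\delta,T]$. On this interval $A$ is absolutely continuous into $H_{1/2}$, so $B'=d_AE\in L^2(\delta,T;L^2)$. This gives the continuity of $B$ and the first equation. Differentiating $E=-d_A^*B$ gives the second.
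\end{proof}

Put $G=1+L_{\bar A}$. By Lemma \ref{ell} this is a self-adjoint operator with form domain $H_1$. So its Sobolev scale is $H_\sigma$ for $|\sigma|\le1$. Write
\[
\cI f(t)=\int_0^te^{-(t-s)G}f(s)\,ds .
\]

\begin{lemma}\label{lin} $($Weighted estimates$)$
With constants independent of $T$,
\begin{align}
\|e^{-tG}B_0\|_\cB&\le C\|B_0\|_{H_{-1/2}}, \label{l1}\\
\|\cI f\|_\cB&\le C|f|_{1/2,-1}, \label{l2}\\
\|t^{-1}\cI(f+g)\|_\cE&\le C\big(|f|_{-1/2,-1}+|g|_{1/2,0}\big). \label{l3}
\end{align}
The functions on the left are continuous on $(0,T]$ into $L^2$. For fixed $B_0$, the left side of \eqref{l1} tends to zero with $T$.
\end{lemma}
\begin{proof}
The assertions about $e^{-tG}B_0$ follow from the spectral theorem. For \eqref{l2}, the spectral theorem and scaling reduce us to the scalar function $u(t)=\int_0^te^{-(t-s)}f(s)ds$. Since $\int_0^te^{-(t-s)}s^{-1/2}ds\le C\min(t^{1/2},t^{-1/2})$, the Schwarz inequality gives
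\[
(t^{1/2}+t^{-1/2})|u(t)|^2\le C\int_0^te^{-(t-s)}s^{1/2}|f(s)|^2ds .
\]
Take the integral and the supremum over $t$.

For \eqref{l3} we may assume that $f$ and $g$ vanish near $t=0$. Let $u=\cI(f+g)$. Pairing $u'+Gu=f+g$ with $2t^{-1/2}u$ yields
\begin{multline*}
T^{-1/2}\|u(T)\|_2^2+\tfrac12|u|_{-3/2,0}^2+2|G^{1/2}u|_{-1/2,0}^2\\
\le2|f|_{-1/2,-1}|u|_{-1/2,1}+2|g|_{1/2,0}|u|_{-3/2,0}.
\end{multline*}
This proves \eqref{l3}. In each case we have also bounded the $L^2$ norm locally uniformly on $(0,T]$, so continuity follows by density.
\end{proof}

\subsection{The contraction}

We will need the following case of \cite[Theorem 2.10]{G1}. For $A_0\in H_{3/4}$ there is a solution $A\in C([0,\infty);H_{3/4})$ of \eqref{ym} with $B(t)\in H_1$ and $A'$ continuous into $L^2$ for $t>0$. There is also a gauge function $g$, with $g^{-1}dg\in H_{3/4}$, such that $g^{-1}Ag+g^{-1}dg$ is a strong solution of finite action. Conjugation by $g$ is bounded on $H_1$, because $dg\in L^3$. By \eqref{Ab}, these \emph{subcritical solutions} are therefore regular.

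\medskip
\begin{proof}[Proof of Theorem \ref{loc}]
\emph{Step 1: a fixed point.} Regard $E\in\cE$ and $B\in\cB$ as independent unknowns. Let $B_0\in H_{-1/2}$ be the curvature of $A_0$, and put
\[
A(t)=A_0+\int_0^tE\,ds,\qquad Z(t)=G-L_{A(t)}=1+L_{\bar A}-L_{A(t)} .
\]
By Lemma \ref{J}, $A$ is continuous into $H_{1/2}$ and $\sup_t\|A(t)-A_0\|_{H_{1/2}}\le C\|E\|_\cE$. Define $\Phi(E,B)=(\tilde E,\tilde B)$ by
\begin{align*}
\tilde B&=e^{-tG}B_0+\cI(ZB),\\
\tilde E&=t^{-1}\cI\big(Z(tE)-[tE\lrc B]-d_A^*\tilde B\big).
\end{align*}
We have $|tE|_{-1/2,1}\le\|E\|_\cE$ and
\begin{gather*}
|B|_{1/2,-1}\le T^{1/2}\|B\|_\cB,\qquad |tE|_{-1/2,-1}\le T^{1/2}\|E\|_\cE,\\
|[tE\lrc B]|_{-1/2,-1}^2\le C\int_0^Tt^{3/2}\|E\|_3^2\|B\|_2^2dt\le C\|E\|_\cE^2\|B\|_\cB^2,\\
|d_A^*\tilde B|_{1/2,0}\le C\big(1+\sup_t\|A\|_3\big)\|\tilde B\|_\cB .
\end{gather*}
Together with Lemma \ref{lin}, these bounds show that $\Phi$ is a continuous polynomial in $(A_0,E,B)$ with values in $\cE\times\cB$.

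Let $\beta=\|e^{-tG}B_0\|_\cB$, and suppose that $\beta,T\le1$ and $\|A_0-\bar A\|_{H_{1/2}}<r\le1$. On the ball of radius $r$ in $\cE\times\cB$ we have $\|L_A-L_{\bar A}\|_{H_1\to H_{-1}}\le Cr$. So $\Phi$ has Lipschitz constant at most $C(r+T^{1/2}+\beta)$ there, while $\|\Phi(0,0)\|\le C\beta$. By Lemma \ref{lin}, $\beta$ is small when $T$ is small and $A_0$ is near $\bar A$.

Choose $r$, and then $T$ and $\cU$, so that the Lipschitz constant is at most $1/2$ and $\|\Phi(0,0)\|\le r/4$. These bounds persist on shorter intervals. Then $\Phi$ has a unique fixed point in the ball, and its norm is at most $r/2$. By the analytic implicit function theorem it depends analytically on $A_0\in\cU$, and so does $A$.

\emph{Step 2: regular solutions come from the fixed point.} Let $A$ be a regular solution with $A(0)\in\cU$. For small $\delta>0$ the translate $A(\delta+\cdot)$ starts in $\cU$. By Lemma \ref{ids} its pair $(E,B)$ has finite norm on $(0,t]$. This norm is continuous in $t$ and tends to zero with $t$. By \eqref{sys},
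\[
B'+GB=ZB,\qquad(tE)'+G(tE)=Z(tE)-[tE\lrc B]-d_A^*B .
\]
So the pair is fixed by $\Phi$. Whenever its norm is at most $r$, it is the fixed point of Step 1, and the norm is then at most $r/2$. By continuity the norm never reaches $r$. Thus the translate is the path constructed in Step 1 from $A(\delta)$. Let $\delta\downarrow0$ and use continuous dependence.

\emph{Step 3: the fixed point is a regular solution.} For $A_0\in\cU\cap H_{3/4}$, Step 2 applies to the subcritical solution. So the fixed point satisfies
\[
B=dA+A\wedge A,\qquad E=-d_A^*B,\qquad d_AB=0 .
\]
By density these identities hold in $H_{-1}$ for all $A_0\in\cU$ and almost all $t$. Since $E$ and $B$ are continuous into $L^2$, they hold for all $t\in(0,T]$. Lemma \ref{ell} now gives $B(t)\in H_1$, so $A$ is regular.
\end{proof}

\section{Proofs of the main theorems}\label{secproofs}

\subsection{The variational equation}

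\begin{proof}[Proof of Theorem \ref{main}, Parts 3 and 4]
We may replace $b$ by $\min(b,1)$, which does not change $c$. Part 3 is then contained in Lemma \ref{corr}. If $a=b=1/2$, we may prove Part 4 with $b$ replaced by $c<1/2$, since the formula for $\alpha_\tau$ does not involve $b$. So assume that $(a,b)\ne(1/2,1/2)$ and $c=\min(a,b)$. We claim that
\begin{equation}
\|[u,\alpha]\|_{H_c}\le C\|u\|_{H_a}\|\alpha\|_{H_{1+b}} \label{mult}
\end{equation}
for 1-forms $u$ and 0-forms $\alpha$.

If $b<1/2$, this is Lemma \ref{prod} with indices $1/2$ and $1+b$. If $b>1/2$, then by \eqref{agmon} multiplication by $\alpha$ is bounded on $L^2$ and on $H_1$, hence on $H_c$. If $b=1/2<a$, then Lemma \ref{prod} and \eqref{agmon} show that the product is bounded as a map
\[
H_{2a-1}\times H_{5/2-2a}\to L^2\qquad\text{and}\qquad H_1\times H_{1/2+2a}\to H_1 .
\]
Bilinear complex interpolation at the midpoint gives $H_a\times H_{3/2}\to H_{1/2}$. This proves \eqref{mult}.

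By \eqref{mult} and Theorem \ref{thmA},
\[
\sup_{0\le t\le T}\|d_{A(t)}\alpha\|_{H_c}\le C\|\alpha\|_{H_{1+b}} .
\]
Taking $\alpha=\alpha_\tau$ gives the convergence of $v_\tau$. Every corrector lies in $H_{1+b}$, so $v-d_A\alpha$ has initial value in $H_c$. It is continuous into $H_c$ by Parts 1 and 2. It has finite strong $c$-action by the implication (b)$\Rightarrow$(c) of Theorem \ref{crit}, which was proved for $0\le c<1$.
\end{proof}

\subsection{The Yang-Mills heat equation}

\begin{proof}[Proof of Theorem \ref{nl}]
By Theorem \ref{loc} there is a unique maximal regular solution $A$, over $[0,T_*)$ say, and it has finite action. Any compact subset of $H_{1/2}$ has a neighborhood on which the existence time in Theorem \ref{loc} is at least some $T_0>0$. Apply this to $A([0,T])$, where $T<T_*$, and restart at multiples of $T_0/2$. The overlapping pieces agree by uniqueness. It follows that \eqref{flow} is defined and analytic near $A_0$.

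Suppose that $T_*<\infty$. Take subcritical solutions $A_n$ with $A_n(0)\to A_0$ in $H_{1/2}$. Their actions over $[0,T_*]$ are uniformly bounded, by Theorem \ref{loc} and the monotonicity of $\|B_n(t)\|_2$. Fix $t_0\in(0,T_*)$. The quantities in Lemma \ref{quoted} are gauge invariant, so
\[
\int_{t_0}^{T_*}\big(\|E_n\|_2^2+\|E_n\|_6^2+\|B_n'\|_2^2\big)dt\le C .
\]
Consequently $\|A_n\|_3$ is uniformly bounded on $[t_0,T_*]$. Since $d_{A_n}E_n=B_n'$ and $d_{A_n}^*E_n=0$,
\[
\|E_n\|_{H_1}\le\|E_n\|_2+\|B_n'\|_2+C\|A_n\|_3\|E_n\|_6 .
\]
Hence $\|A_n(t)-A_n(s)\|_{H_{1/2}}\le C|t-s|^{1/2}$ on $[t_0,T_*]$. The same bound holds for $A$ on $[t_0,T_*)$. So $A([0,T_*))$ is relatively compact in $H_{1/2}$, and $A$ continues past $T_*$. This contradiction shows that $T_*=\infty$.

A strong solution of finite action converges in $H_{1/2}$ by Theorem \ref{thmA}. Conversely, the time translates $A(\delta+\cdot)$ of any strong solution have finite action, so $E\in L^2_{loc}((0,\infty);H_1)$. If the solution converges in $H_{1/2}$, it is therefore regular, and so has finite action.

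Finally, let $A$ be such a solution. Let $v$ and $F$ be the derivatives of $A$ and $B$ with respect to the data in the direction $v_0\in H_{1/2}$. On each of the overlapping intervals above, Theorem \ref{loc} allows us to differentiate $B=dA+A\wedge A$ and $A'=-d_A^*B$. We obtain
\[
F=d_Av\in L^2_{loc}((0,\infty);H_1),\qquad v'=-d_A^*F-[v\lrc B].
\]
So $v$ is a weak solution of \eqref{ve} with initial value $v_0$. By Lemma \ref{pos} and Part 2 of Theorem \ref{main}, it is the solution constructed there.
\end{proof}

\section{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
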